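\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ll}{\mathbf{L^1_{loc}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Cc}{\mathbf{C^1_c}}

\title{A second order multiscale model for traffic with a controlled
bottleneck: existence and uniqueness of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
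\maketitle

\begin{abstract}
An autonomous vehicle (AV) acts on the surrounding traffic as a moving
bottleneck. If the traffic obeys the Aw--Rascle--Zhang system, the resulting
PDE-ODE model has so far been solved only for Riemann data. We prove that its
Cauchy problem has a global entropy solution for large data, vacuum included,
and for measurable controls. We also bound the total variation of the solution
under an explicit condition, and we prove that solutions of bounded variation
are unique as long as they stay away from vacuum.
\end{abstract}

\textit{Key Words:} Aw--Rascle--Zhang model; PDE-ODE system; moving
bottlenecks; undercompressive shocks; wave-front tracking; uniqueness.

\textit{AMS Subject Classifications:} 35L65, 90B20.

\section{Introduction}

Field experiments show that one autonomous vehicle (AV) can change the behavior
of a whole traffic stream~\cite{Stern}. Multiscale models describe this effect
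by a conservation law for the ordinary cars and an ODE for the AV. The AV limits
the flow that overtakes it, and is in turn slowed down by the traffic ahead.
For a scalar conservation law and a constant desired speed, existence is due to
Delle Monache and Goatin~\cite{DMG}, and stability was studied in~\cite{LP}.
Garavello, Goatin, Liard and Piccoli~\cite{GGLP} proved existence when the
desired speed is a control of bounded variation.

A scalar model gives the same speed law to all drivers. The Aw--Rascle--Zhang
(ARZ) system~\cite{AR,Zhang} removes this restriction, and Villa, Goatin and
Chalons~\cite{VGC} coupled it with a moving bottleneck. They defined two Riemann
solvers, found their invariant domains and designed numerical schemes. To our
knowledge, the Cauchy problem has remained open, even for a constant desired
speed. The closest results are of two kinds. For a constraint at rest,
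Andreianov, Donadello and Rosini~\cite{ADR} proved existence for $\BV$ data and
piecewise constant capacities; a non-conservative solver is treated
in~\cite{DGR,GV}, and a phase transition model in~\cite{BDDR}. For a moving
constraint, Garavello and Marcellini~\cite{GM} proved existence for a different,
two-phase system, with $\BV$ data and controls, under hypotheses that make the
AV trajectory non-characteristic. We know of no uniqueness theorem for the ARZ
system with a flux constraint, at rest or in motion.

Here we solve the Cauchy problem for the solver of~\cite{VGC} that conserves
both mass and generalized momentum. Our main result, Theorem~\ref{th:ex}, gives
a global solution for any bounded initial density, any $\BV$ distribution of
driver types, any measurable control and any measurable capacity bounded away
from zero. There is no smallness assumption, vacuum may be present or appear,
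and the AV may travel at characteristic speed. Theorem~\ref{th:un} gives
uniqueness among $\BV$ solutions without vacuum, for $\BV$ controls.
Remark~\ref{rem:nonun} shows that it fails if vacuum is allowed.

The construction rests on the idea of~\cite{GGLP}, which builds on~\cite{DMG}:
subtract twice the strength of the undercompressive shock from the total
variation, and pay for the changes of this shock with the future variation of
the control. We apply it to the velocity. The type of the driver who is
overtaking the AV then behaves as a second control, since it runs monotonically
through the initial types. A related term appears in~\cite{ADR,BDDR}. In this
way all interactions obey a single inequality, and the wave-front tracking
algorithm is globally defined.

Two difficulties remain. First, the strength of the undercompressive shock is
only H\"older continuous in the driver type, so the bound on the variation need
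not be uniform, even for $\BV$ data. We obtain compactness and traces from the
entropies of~\cite{ADR}, following Tartar~\cite{Tartar} and
Vasseur~\cite{Vasseur}; compensated compactness was applied to ARZ-type systems
in~\cite{Sylla}. Second, the ODE involves a trace, which need not converge. We
recover the ODE from an entropy inequality ahead of the AV. For uniqueness we
compare cumulative vehicle counts, as in the variational theory of
traffic~\cite{Daganzo}, after a change of unknown of the kind used for
Hamilton--Jacobi equations~\cite{CL}.

Section~\ref{se:model} presents the model. Section~\ref{se:cauchy} is devoted to
the Cauchy problem: Subsection~\ref{sse:wft} builds the approximations,
Subsection~\ref{sse:int} estimates the interactions, and
Subsections~\ref{sse:ex} and~\ref{sse:un} contain the two theorems.
Appendix~\ref{app:tech} proves the lemmas on compactness and traces, and
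Appendix~\ref{app:RP} describes the Riemann solver.

\section{Description of the control model}\label{se:model}

Let $\rho\in[0,R]$ be the traffic density and $v\ge0$ the velocity. The marker
$w=v+p(\rho)$ is the speed that a driver would choose on an empty road. The
position $y$ of the AV, its desired speed $u$ and the capacity $F$ of the road
beside it enter the system
\begin{subequations}\label{eq:model}
\begin{align}
&\pt\rho+\px(\rho v)=0,\qquad \pt(\rho w)+\px(\rho vw)=0,\label{eq:arz}\\
&\dot y(t)=\min\{u(t),v(t,y(t)_+)\},\label{eq:ode}\\
&\rho(t,y(t)_\pm)\,\big(v(t,y(t)_\pm)-\dot y(t)\big)\le F(t),\label{eq:con}\\
&(\rho,w)(0,\cdot)=(\rho_0,w_0),\qquad y(0)=0.
\end{align}
\end{subequations}
The following assumptions hold throughout the paper.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} $p\in\mathbf C^0([0,R])\cap\mathbf C^2(]0,R])$, $p(0)=0$, and
$p'>0$, $2p'+\rho p''>0$ on $]0,R]$. We set $V=p(R)$ and $r=p^{-1}$.
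\item\label{H2} $u:\R^+\to[0,V]$ and $F:\R^+\to[F_{\min},F_{\max}]$ are
measurable, with $F_{\min}>0$.
\item\label{H3} $\rho_0:\R\to[0,R]$ is measurable and $w_0=\bar w(m_0)$, where
$m_0(x)=\int_0^x\rho_0$ and $\bar w\in\BV(\R;[0,V])$ is left continuous.
Moreover $v_0:=w_0-p(\rho_0)\ge0$.
\end{enumerate}
Every $w_0\in\BV(\R;[0,V])$ takes the form in~\ref{H3} after a change on
$\{\rho_0=0\}$, which does not affect the conserved quantities. It suffices to
let $\bar w(\mu)$ be the left limit of $w_0$ at $\min\{x:m_0(x)\ge\mu\}$ for
$\inf m_0<\mu<\sup m_0$, and to extend $\bar w$ by constants.

States are written as $U=(v,w)\in\mathcal D=\{0\le v\le w\le V\}$, with
$\rho=r(w-v)$. Vacuum corresponds to $v=w$. The function
$f_w(\rho)=\rho(w-p(\rho))$ is $\mathbf C^1$ and strictly concave on $[0,R]$,
and $\rho^2p'(\rho)$ is increasing. The flow seen by an observer with speed
$\sigma$ is $q(U,\sigma)=\rho(v-\sigma)$.

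The model of~\cite{VGC} corresponds, for some $\alpha\in\,]0,1[$, to
\begin{equation}\label{eq:Falpha}
F=F_\alpha(u):=\max_{\rho\in[0,R]}\big(f_{w_\alpha}(\rho)-u\rho\big),\qquad
w_\alpha=p(\alpha R),\qquad u\le\bar u<w_\alpha .
\end{equation}
One may equally write $F_\alpha(\dot y)$ in~\eqref{eq:con}, since the left-hand
side vanishes when $\dot y<u$. The choice $u\equiv0$, with a general $F$, gives
a constraint at rest.

For $k\ge0$, put $\tau_k(w)=1/r(w-k)$ if $w>k$ and $\tau_k(w)=+\infty$
otherwise. The entropy pairs of~\cite{ADR}, and their fluxes at speed $\sigma$,
are
\begin{gather}
E_k(U)=\one_{v>k}\big(1-\rho\,\tau_k(w)\big),\qquad
Q_k(U)=\one_{v>k}\big(k-\rho v\,\tau_k(w)\big),\nonumber\\
\Phi_k(U,\sigma)=Q_k(U)-\sigma E_k(U)
=\one_{v>k}\big(k-\sigma-q(U,\sigma)\tau_k(w)\big).\label{eq:Phi}
\end{gather}
We have $0\le E_k\le1$ and $|Q_k|\le V$. Both functions are right continuous in
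$k$, and continuous in $U$ except at $(k,k)$. If $w>k$ and $\kappa=r(w-k)$, then
\begin{equation}\label{eq:kr}
\kappa E_k=(\kappa-\rho)^+,\qquad
\kappa Q_k=\one_{\rho<\kappa}\big(f_w(\kappa)-f_w(\rho)\big).
\end{equation}

A jump from $U_l$ to $U_r$ is \emph{upward} if $v_l<v_r$ and \emph{downward} if
$v_l>v_r$. If its speed is $\sigma$, its \emph{entropy production} is
$\Pi_k=\Phi_k(U_r,\sigma)-\Phi_k(U_l,\sigma)$. A \emph{$1$-jump} has $w_l=w_r$
and satisfies $q(U_l,\sigma)=q(U_r,\sigma)$.

\begin{lemma}\label{le:jump}
For a $1$-jump with marker $w$ and flow $q$, we have
$\sigma\le\min\{v_l,v_r\}$, and $q>0$ unless one state is vacuum. The production
$\Pi_k$ vanishes unless $\min\{v_l,v_r\}\le k<\max\{v_l,v_r\}$. For such $k$,
\[
\Pi_k=\operatorname{sgn}(v_r-v_l)\,g(k),\qquad
0\le g(k):=k-\sigma-q\tau_k(w)\le k-\min\{v_l,v_r\},
\]
and $g(k)>0$ if $k>\min\{v_l,v_r\}$. For a jump with $\sigma=v_r$ and zero flow
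on both sides, $\Pi_k\le0$ for all $k$.
\end{lemma}

\begin{proof}
We have $q=\rho_l\rho_r(v_r-v_l)/(\rho_l-\rho_r)\ge0$, which gives the first
claim. The formula for $\Pi_k$ follows from~\eqref{eq:Phi}. With
$\kappa=r(w-k)$, the function $\kappa g(k)=f_w(\kappa)-\sigma\kappa-q$ is
strictly concave in $\kappa$ and vanishes at $\rho_l$ and $\rho_r$. This gives
the sign of $g$. The upper bound holds because $\tau_k$ increases with $k$. In
the last case $\Pi_k=(\one_{v_r>k}-\one_{v_l>k})(k-v_r)\le0$.
\end{proof}

The velocities that the constraint forbids to drivers of type $w$ form the set
\[
I(w,u,F)=\{k\in[0,w]:\ r(w-k)(k-u)>F\}.
\]
By concavity of $f_w$, it is empty or an interval $]\hat v,\check v[$ with
$u<\hat v<\check v<w$. The $1$-jump from $\hat U=(\hat v,w)$ to
$\check U=(\check v,w)$ has speed $u$ and flow $F$. It is the
\emph{undercompressive shock}. In the case~\eqref{eq:Falpha} we write $I(w,u)$,
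and we set $h(w)=\sqrt{(w-w_\alpha)^+}$.

\begin{lemma}\label{le:lip}
There is $L=L(p,\alpha,\bar u)$ such that, for $w,w'\in[0,V]$ and
$u,u'\in[0,\bar u]$,
\[
|I(w,u)\setminus I(w',u')|\le L\big(|u-u'|+|h(w)-h(w')|\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde\rho_u$ be the maximum point in~\eqref{eq:Falpha}. Then
$F_\alpha(u)=\tilde\rho_u^2p'(\tilde\rho_u)$ and $F_\alpha'(u)=-\tilde\rho_u$.
The set $I(w,u)$ is nonempty exactly when $w>w_\alpha$. Its endpoints are
$u+F_\alpha(u)/\rho$, where $\rho$ is either root of
\[
G(\rho,u):=p(\rho)+u+F_\alpha(u)/\rho-w_\alpha=h(w)^2 .
\]
The roots and $\tilde\rho_u$ lie in $[F_\alpha(\bar u)/V,R]$. We have
$G(\tilde\rho_u,u)=0$ and
\[
\partial_\rho G=\frac{\rho^2p'(\rho)-\tilde\rho_u^2p'(\tilde\rho_u)}{\rho^2},
\qquad \partial_uG=\frac{\rho-\tilde\rho_u}{\rho}.
\]
On that interval $(\rho^2p')'$ lies between positive constants. Hence
$|\partial_\rho G|$ and $\sqrt G$ are comparable to $|\rho-\tilde\rho_u|$, and
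the derivatives $-\partial_uG/\partial_\rho G$ and $2h/\partial_\rho G$ of the
roots with respect to $u$ and $h$ are bounded. So the endpoints are Lipschitz
functions of $(u,h)$. They merge as $h\to0$, and the claim follows.
\end{proof}

\section{The Cauchy problem}\label{se:cauchy}

Let $\Gamma$ be the graph of a Lipschitz function $y$. We say that $U$ has
\emph{traces} $U_\pm$ on $\Gamma$ if, for every $T>0$,
\begin{equation}\label{eq:trace}
\lim_{\delta\to0^+}\frac1\delta\int_0^T\!\!\int_0^\delta
|U(t,y(t)\pm z)-U_\pm(t)|\,dz\,dt=0 .
\end{equation}

\begin{definition}\label{def:sol}
A measurable $U:\R^+\times\R\to\mathcal D$ and a Lipschitz $y$, with $y(0)=0$,
form a \emph{solution} to~\eqref{eq:model} if:
\begin{enumerate}
\item\label{S1} there is a Lipschitz function $m$ with $m(0,\cdot)=m_0$ and,
a.e.,
\[
\px m=\rho,\qquad \pt m=-\rho v,\qquad w=\bar w(m);
\]
\item\label{S2} for all $k\ge0$ and all nonnegative $\varphi\in\Cc(\R^2)$ that
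vanish near $\Gamma$,
\[
\int_{\R^+}\!\int_\R\big(E_k(U)\pt\varphi+Q_k(U)\px\varphi\big)\,dx\,dt
+\int_\R E_k(v_0,w_0)\varphi(0,x)\,dx\ge0;
\]
\item\label{S3} $U$ has traces on $\Gamma$, and $\dot y=\min\{u,v_+\}$ a.e.;
\item\label{S4} $q(t):=-\frac d{dt}m(t,y(t))\le F(t)$ a.e., and for a.e.\ $t$
with $q(t)<F(t)$ we have $\Phi_k(U_+,\dot y)\le\Phi_k(U_-,\dot y)$ for all
$k\ge0$.
\end{enumerate}
\end{definition}

Lemma~\ref{le:trace} shows that $q=q(U_\pm,\dot y)$. Thus point~\ref{S4}
contains~\eqref{eq:con} and, as in the scalar theory~\cite{GGLP}, allows a
non-classical jump only when the constraint is saturated. The chain rule applied
to a primitive of $g\circ\bar w$ gives
\begin{equation}\label{eq:ren}
\pt(\rho g(w))+\px(\rho vg(w))=0\qquad\text{for every continuous }g,
\end{equation}
with the right initial value. In particular~\eqref{eq:arz} holds, also across
$\Gamma$. For a.e.\ $t$ with $q(t)>0$, the function $\bar w$ is continuous at
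$m(t,y(t))$, so that
\begin{equation}\label{eq:wpm}
w_-(t)=w_+(t)=\bar w(m(t,y(t))).
\end{equation}

\begin{remark}
We require $w=\bar w(m)$ also in vacuum. Since $\bar w$ is left continuous, an
empty stretch of road carries the marker of the drivers just behind it, as in
the Riemann solver of~\cite{AR}. Without such a condition, a slow driver of zero
mass could appear and block the road. The convention also gives a meaning
to~\eqref{eq:ode} in vacuum. If $u\le\inf\bar w$, the AV simply moves there with
speed $u$.
\end{remark}

\subsection{Wave-front tracking approximation}\label{sse:wft}

Fix an integer $\nu\ge1$.

\smallskip
\textbf{Step 1.} Choose right continuous step functions $u_\nu,F_\nu$ with
finitely many jumps, which satisfy~\ref{H2} and converge a.e.\ to $u,F$. In the
case~\eqref{eq:Falpha}, take $u_\nu\le\bar u$ with $\tv(u_\nu)\le\tv(u)$, and
$F_\nu=F_\alpha(u_\nu)$.

Split $\R$ into finitely many intervals $]\mu_i,\mu_{i+1}]$, the first and the
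last unbounded, on each of which $\bar w$ oscillates by at most $1/\nu$. Let
$\bar w_\nu$ be the supremum of $\bar w$ on each of them. Then
$\bar w\le\bar w_\nu\le\bar w+1/\nu$, and the variations of $\bar w_\nu$ and
$h\circ\bar w_\nu$ do not exceed those of $\bar w$ and $h\circ\bar w$.

\smallskip
\textbf{Step 2.} Take a partition of $[-\nu,\nu]$ with mesh at most $1/\nu$. Let
it contain $0$ and all endpoints of the level sets $\{m_0=\mu_i\}$ that lie in
$[-\nu,\nu]$. Let $\rho_{0,\nu}$ be the average of $\rho_0$ on each cell, and
zero outside $[-\nu,\nu]$. Put
\[
m_{0,\nu}(x)=\int_0^x\rho_{0,\nu},\qquad w_{0,\nu}=\bar w_\nu(m_{0,\nu}),\qquad
v_{0,\nu}=w_{0,\nu}-p(\rho_{0,\nu}).
\]
On each open cell $w_{0,\nu}=\bar w_\nu(m_0)$ is a constant, not smaller than
$p(\rho_0)$. Hence $v_{0,\nu}\ge0$. Moreover
$(v_{0,\nu},w_{0,\nu})\to(v_0,w_0)$ a.e., and
\begin{equation}\label{eq:tv0}
\tv(v_{0,\nu})\le\tv(\bar w)+\tv(p(\rho_0))+2V\le\tv(v_0)+2\tv(\bar w)+2V.
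\end{equation}

\smallskip
\textbf{Step 3.} Let $N_\nu$ be the total number of jumps of $u_\nu$, $F_\nu$
and $\bar w_\nu$, and put $C_\nu=\tv(v_{0,\nu})+VN_\nu$. Choose a finite grid in
$[0,V]$ with mesh $\eps_\nu\le2^{-\nu}/(1+C_\nu)$. Let it contain $0$, $V$, the
values of $v_{0,\nu}$ and $\bar w_\nu$, and the endpoints of all the intervals
$I(w,u,F)$ formed with values of $\bar w_\nu,u_\nu,F_\nu$.

\smallskip
\textbf{Step 4.} Solve the initial Riemann problems with the solvers of
Appendix~\ref{app:RP}, using the constrained one at the AV. Do the same at every
\emph{event}, that is, when fronts collide, when the AV and a front meet, or at
the AV when $(u_\nu,F_\nu)$ jumps. Any number of fronts may take part in an
event. This defines $U_\nu$ and $y_\nu$, with three types of fronts:
\begin{itemize}
\item \emph{$1$-fronts}: $1$-jumps that are downward, or upward between
consecutive grid values;
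\item \emph{$2$-fronts}: jumps with $w_l\ne w_r$ and speed $v_r$, where
$v_l=v_r$ or $U_l$ is vacuum;
\item the undercompressive shock, produced by the constrained solver at $y_\nu$.
\end{itemize}
Fronts of the first two types are called \emph{classical}.

All fronts conserve mass, so $m_\nu$ is defined as in point~\ref{S1}. It is
constant along $2$-fronts and in vacuum regions, and the solvers give the marker
$w_l$ to all new intermediate states. Therefore the identity
$w_\nu(t,x_-)=\bar w_\nu(m_\nu(t,x))$ is preserved. Each $2$-front carries its
own jump point of $\bar w_\nu$ and has no vacuum on its right. In particular,
two $2$-fronts never meet.

By Lemma~\ref{le:RP}, the approximations satisfy~\eqref{eq:ode} with $u_\nu$,
and
\[
0\le q_\nu(t):=-\tfrac d{dt}m_\nu(t,y_\nu(t))\le F_\nu(t).
\]
Hence the marker $\omega_\nu(t)=\bar w_\nu(m_\nu(t,y_\nu(t)))$ just behind the
AV runs through the values of $\bar w_\nu$ from right to left. It jumps exactly
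when a $2$-front reaches the AV from behind. The set
$I_\nu(t)=I(\omega_\nu,u_\nu,F_\nu)(t)$ thus changes at most $N_\nu$ times.

Following~\cite{GGLP}, put $\gamma(t)=-2|I_\nu(t)|$ if the undercompressive
shock is present, and $\gamma(t)=0$ otherwise. Let $P(t)$ be the sum of
$(v_r-v_l)^+$ over the classical fronts. Then
\begin{equation}\label{eq:P}
\tv(v_\nu(t))+\gamma(t)=2P(t)+v_{0,\nu}(-\infty)-v_{0,\nu}(+\infty).
\end{equation}
In the case~\eqref{eq:Falpha}, the Glimm type functional is
\begin{align*}
\Upsilon(t)={}&\tv(v_\nu(t))+2V+\gamma(t)
+2L\,\tv\big(u_\nu;[t,+\infty[\big)\\
&+2L\,\tv\big(h\circ\bar w_\nu;\,]-\infty,m_\nu(t,y_\nu(t))]\big).
\end{align*}

\subsection{Interaction estimates}\label{sse:int}

\begin{prop}\label{pr:int}
At an event away from the AV, $\Delta P\le0$. At an event at the AV,
\begin{equation}\label{eq:int}
\Delta P\le|I^-\setminus I^+|,
\end{equation}
where $I^-$ and $I^+$ are the values of $I_\nu$ before and after the event.
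Consequently $P\le C_\nu$, and $\Upsilon$ is nonincreasing in the
case~\eqref{eq:Falpha}.
\end{prop}

\begin{proof}
Let $U_l,U_r$ be the outer states and $J=\{k:v_l<k<v_r\}$. The classical solver
gives a monotone velocity, so its fronts contribute $|J|$ to $P$. This proves
the first claim.

At the AV, the outgoing fronts contribute exactly $|J\setminus I^+|$. Indeed, if
the solution is classical, then $I^+$ is empty, or $v_l\ge\check v$, or
$v_r\le\hat v$, so $J\cap I^+=\emptyset$. Otherwise $v_l<\check v$ and
$v_r>\hat v$, and the contribution is
\[
(\hat v-v_l)^++(v_r-\check v)^+=|J\setminus I^+|.
\]
Almost every $k\in J$ is crossed upward by an incoming front, and this front is
classical if $k\notin I^-$. So the incoming fronts contribute at least
$|J\setminus I^-|$, and~\eqref{eq:int} follows.

The formulas for the outgoing fronts also show that $P(0_+)$ is at most the
positive variation of $v_{0,\nu}$. Hence $P\le C_\nu$. Finally, by~\eqref{eq:P}
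and Lemma~\ref{le:lip}, any increase of $\tv(v_\nu)+\gamma$ is compensated by
the decrease of the last two terms of $\Upsilon$.
\end{proof}

\begin{prop}\label{pr:fin}
Every bounded time interval contains finitely many events.
\end{prop}

\begin{proof}
Suppose that the events first accumulate at $T^*<+\infty$. We shall shrink an
interval $]t_0,T^*[$ finitely many times. First we may assume that $\omega_\nu$,
$u_\nu$, $F_\nu$ are constant on it, so that $P$ does not increase. Being a
bounded sum of grid increments, $P$ takes finitely many values. We may thus
assume that $\Delta P=0$ at each event. Write $I=I_\nu$.

\emph{No undercompressive shock is created.} Otherwise $v_l<\check v$ and
$v_r>\hat v$, while the incoming left trace at the AV satisfies the constraint
and so has its velocity outside $I$. If this velocity is at most $\hat v$, the
incoming fronts on its right cross part of $I$ upward. If it is at least
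$\check v$, those on its left do. In both cases $\Delta P<0$, a contradiction.
We may therefore assume that this shock is always absent or always present.

\emph{If it is always present, no event occurs at the AV.} Indeed, $\Delta P=0$
forces the incoming velocities to be monotone on each side of the AV. They are
then below $\check v$ on the left and above $\hat v$ on the right. The nearest
incoming front on the left would be a $1$-front, because $\omega_\nu$ is
constant, and it would be slower than $u_\nu$ by Lemma~\ref{le:RP}. The nearest
one on the right would be faster than $u_\nu$, by the same lemma or because it
is a $2$-front with speed $\check v$. Neither can reach the AV.

\emph{There are finitely many collisions.} Each collision is now solved by the
classical solver and has monotone incoming velocities. So the number of downward
fronts does not increase, and we may assume that it is constant. At most one
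downward front then enters each collision. Two adjacent incoming $1$-fronts
would both be upward, and would diverge by concavity. A $1$-front that catches
up with a $2$-front has a vacuum state between them, with velocity larger than
the speed of the $2$-front. It would then be upward and the $2$-front downward,
against monotonicity.

Hence each collision involves one $2$-front and one $1$-front on its right. It
produces the $2$-front and at most one $1$-front on its left: if an upward fan
is produced, then $v_l$ and $v_r$ are consecutive grid values. The number of
pairs made of a $2$-front and a $1$-front somewhere on its right therefore
decreases at each collision.

\emph{After the last collision the AV meets each front at most once.} Only the
case without undercompressive shock matters. Let the front have speed $\sigma$,
so that $\sigma\le v_r$, and let $\xi$ be the outgoing speed~\eqref{eq:xi} of
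the AV. If the AV arrives from the left, then $\min\{u_\nu,w_l\}>\sigma$, so
$\xi\ge\sigma$. If it arrives from the right, then $u_\nu<\sigma$, so
$\xi<\sigma$. Thus it crosses the front or stays on it. The fronts are finitely
many disjoint segments, so the events are finitely many, a contradiction.
\end{proof}

The approximations are thus defined for all times. From
Proposition~\ref{pr:int}, \eqref{eq:P} and~\eqref{eq:tv0} we get the following
bound.

\begin{corollary}\label{co:tv}
In the case~\eqref{eq:Falpha}, for all $\nu$ and $t>0$,
\begin{equation}\label{eq:tv}
\tv(v_\nu(t))\le\Upsilon(0_+)\le
\tv(v_0)+2\tv(\bar w)+4V+2L\big(\tv(u)+\tv(h\circ\bar w)\big).
\end{equation}
\end{corollary}

\begin{lemma}\label{le:ent}
For every $k\in[0,V]$,
\begin{equation}\label{eq:entnu}
\pt E_k(U_\nu)+\px Q_k(U_\nu)\le e^\nu_k+\theta^\nu_k(t)\,\delta_{x=y_\nu(t)},
\qquad
\theta^\nu_k=\frac{q_\nu}{F_\nu}\big(k-u_\nu-F_\nu\tau_k(\omega_\nu)\big)^+,
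\end{equation}
where $e_k^\nu$ is a nonnegative measure. For all $k$ in a set
$\mathcal K_0\subset\,]0,V[$ of full measure, $e^\nu_k([0,T]\times\R)\to0$ for
every $T$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{le:jump}. The undercompressive shock has $q_\nu=F_\nu$ and
produces at most $\theta_k^\nu$. Among the classical fronts, only upward
$1$-fronts have a positive production. It is at most
$\eps_\nu\one_{v_l\le k<v_r}$, and we let $e_k^\nu$ collect these terms. Then
\[
\int_0^Ve^\nu_k([0,T]\times\R)\,dk\le T\eps_\nu\sup P\le T2^{-\nu},
\]
which is summable in $\nu$.
\end{proof}

\subsection{Existence of a solution}\label{sse:ex}

We can now state our main result.

\begin{theorem}\label{th:ex}
Under \textup{\ref{H1}--\ref{H3}}, problem~\eqref{eq:model} has a solution,
defined for all $t\ge0$. In the case~\eqref{eq:Falpha}, this solution can be
chosen so that, for a.e.\ $t$, $\tv(v(t))$ does not exceed the right-hand side
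of~\eqref{eq:tv}.
\end{theorem}

The term $\tv(h\circ\bar w)$ is finite if, for instance, $\bar w$ is piecewise
monotone or stays away from $w_\alpha$. Existence does not depend on it. We
begin with the convergence of the approximations.

\begin{lemma}\label{le:conv}
Along a subsequence, $m_\nu\to m$ and $y_\nu\to y$ locally uniformly, and
$U_\nu\to U$ a.e. The limit satisfies point~\ref{S1} of
Definition~\ref{def:sol}.
\end{lemma}

\begin{proof}
The functions $m_\nu$ and $y_\nu$ are uniformly Lipschitz, which gives the first
two limits. Once we know that $w_\nu\to\bar w(m)$ a.e., the rest follows from
Lemmas~\ref{le:ent} and~\ref{le:comp}. This convergence is clear where $\bar w$
is continuous at $m(t,x)$. So let $\mu$ be one of the countably many jump points
of $\bar w$, and let $m(t,c)=\mu$. By the left continuity of $\bar w$, it is
enough to prove that
\begin{equation}\label{eq:tail}
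x<c\quad\Longrightarrow\quad m_\nu(t,x)\le\mu\ \text{ for all large }\nu .
\end{equation}

This is trivial if $\mu\ge\sup m_0$. Otherwise $a=\max\{x:m_0(x)\le\mu\}$ is
finite, because $m_0(c-Vt)\le m(t,c)$. For large $\nu$, a $2$-front
$x_1(s)=\max\{x:m_\nu(s,x)\le\mu\}$ starts at $a$. Take a small $\delta>0$ such
that no $m_\nu$ equals $\mu+\delta$ on a vacuum region or on a $2$-front. This
excludes only countably many values. Define $x_2(s)$ by
$m_\nu(s,x_2(s))=\mu+\delta$. Both curves move with the velocity of the cars on
their right, and the mass between them is $\delta$.

Let $w_*=\bar w(\mu_+)$ and $\eta>0$. For small $\delta$ and large $\nu$ we have
$|w_\nu-w_*|\le\eta$ between the curves. Suppose that $w_*>0$. We may assume
$3\eta<w_*$ and pick $k\in\mathcal K_0\cap\,]w_*-3\eta,w_*-2\eta[$. Between the
curves,
\[
1-\rho_\nu/r(\eta)\le E_k(U_\nu)\le1 .
\]
On the inner side of $x_i$ we have $\Phi_k=-(\dot x_i-k)^+\in[-4\eta,0]$. While
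the AV lies between the curves, the integral of $q_\nu$ is at most $\delta$, and
$\theta_k^\nu\le Vq_\nu/F_{\min}$. Integrating~\eqref{eq:entnu} between the
curves gives
\[
x_2(t)-x_1(t)\le x_2(0)-a+4\eta t+\frac{\delta}{r(\eta)}
+\frac{V\delta}{F_{\min}}+o(1)\qquad\text{as }\nu\to+\infty.
\]
If $w_*=0$, this is immediate from $\dot x_2\le\eta$ and $\dot x_1\ge0$.

For large $\nu$ we have $x_2(t)\ge c$. Also $\limsup_\nu x_2(0)\to a$ as
$\delta\to0$. Letting $\nu\to+\infty$, then $\delta\to0$, then $\eta\to0$, we
find $\liminf_\nu x_1(t)\ge c$. This proves~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $(U,y)$ be given by Lemma~\ref{le:conv}. The bound on $\tv(v(t))$ follows
from Corollary~\ref{co:tv} by lower semicontinuity.

\emph{Entropy inequalities away from the AV.} For all but countably many $k$,
the sets $\{w=k\}$ and $\{w_0=k\}$ are null. For such $k$ in $\mathcal K_0$, we
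can pass to the limit in~\eqref{eq:entnu} and obtain point~\ref{S2}. Right
continuity in $k$ extends it to all $k$. By Lemma~\ref{le:trace}, the traces
$U_\pm$ exist. Fix a countable dense set $\mathcal K\subset\mathcal K_0$ of
values $k$ for which $\{w=k\}$ and $\{w_\pm=k\}$ are null.

\emph{Weak limits at the AV.} We have $\dot y_\nu\rightharpoonup\dot y$ and
$q_\nu\rightharpoonup q$ weakly-$*$. Hence $0\le\dot y\le u$ and $0\le q\le F$.
On $\{q=0\}$, the nonnegative functions $q_\nu$ tend to zero in $\Ll$. A.e.\ on
$\{q>0\}$, the function $\bar w$ is continuous at $m(t,y(t))$, so
$\omega_\nu\to w_+=w_-$. Therefore
\begin{equation}\label{eq:weak}
q_\nu\,g(\omega_\nu,u_\nu,F_\nu)\rightharpoonup q\,g(w_+,u,F)
\qquad\text{for every continuous }g.
\end{equation}
Below we use the test functions
$\varphi_\delta(t,x)=\psi(t)(1-|x-y(t)|/\delta)^+$, with $\psi\ge0$ in
$\Cc(]0,+\infty[)$.

\emph{The ODE.} Fix $k\in\mathcal K$, and let $\beta_k$ be a weak-$*$ limit
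point of
\[
\Phi^\nu_k(t)=\Phi_k\big(U_\nu(t,y_\nu(t)_+),\dot y_\nu(t)\big).
\]
Testing~\eqref{eq:entnu} on the open set $\{x>y_\nu(t)\}$ gives
\[
\iint_{x>y_\nu}\big(E_k(U_\nu)\pt\varphi_\delta+Q_k(U_\nu)\px\varphi_\delta\big)
\,dx\,dt+\int\varphi_\delta(t,y_\nu(t))\,\Phi^\nu_k(t)\,dt\ge-o(1).
\]
Let $\nu\to+\infty$ and then $\delta\to0$. By~\eqref{eq:trace}, we get
$\Phi_k(U_+,\dot y)\le\beta_k$ a.e.

At times when $u_\nu>k$, the ODE for $y_\nu$ and~\eqref{eq:Phi} give
\[
\Phi^\nu_k=-(\dot y_\nu-k)^+-q_\nu\tau_k(\omega_\nu),
\]
with the convention $0\cdot\infty=0$. Indeed, if the right trace of $v_\nu$ is
at most $k$, then it equals $\dot y_\nu$, and $q_\nu=0$. If it exceeds $k$, then
$\dot y_\nu>k$, and the marker on the right is $\omega_\nu$ whenever $q_\nu>0$.
Apply~\eqref{eq:weak} to $\min\{\tau_k,n\}$, let $n\to+\infty$, and use the
convexity of the positive part. We obtain
\[
\one_{v_+>k}\big(k-\dot y-q\tau_k(w_+)\big)\le\beta_k\le
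-(\dot y-k)^+-q\tau_k(w_+)\qquad\text{a.e.\ on }\{u>k\}.
\]
So, for a.e.\ $t$ and every $k\in\mathcal K$ with $k<u(t)$,
\[
v_+\le k\ \Longrightarrow\ \dot y\le k,\qquad\qquad
v_+>k\ \Longrightarrow\ \dot y\ge k .
\]
Since $\mathcal K$ is dense and $0\le\dot y\le u$, this means that
$\dot y=\min\{u,v_+\}$.

\emph{Admissibility at the AV.} Test~\eqref{eq:entnu} with $\varphi_\delta$ on
the whole half-plane, use~\eqref{eq:weak}, and let $\delta\to0$. For a.e.\ $t$,
\begin{equation}\label{eq:adm}
\Phi_k(U_+,\dot y)-\Phi_k(U_-,\dot y)\le\frac qF\big(k-u-F\tau_k(w_+)\big)^+
\end{equation}
for all $k\in\mathcal K$, hence for all $k$ by right continuity. If $q=0$, this
is point~\ref{S4}. Let $0<q<F$. Then $\dot y=u$, and by~\eqref{eq:wpm} the
traces are equal or form a $1$-jump. If it were upward, Lemma~\ref{le:jump}
and~\eqref{eq:adm} would give, for $v_-<k<v_+$,
\[
0<k-u-q\tau_k(w_+)\le\frac qF(k-u)-q\tau_k(w_+).
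\]
This is impossible, since $k>u$ and $q<F$. So $v_-\ge v_+$, and point~\ref{S4}
follows from Lemma~\ref{le:jump}.
\end{proof}

\subsection{Uniqueness of the solution}\label{sse:un}

Call a solution \emph{regular} on $[0,T]$ if, on this interval, $\tv(v(t))$ is
essentially bounded and $\rho$ is bounded away from zero.

\begin{theorem}\label{th:un}
Assume \textup{\ref{H1}--\ref{H3}} and $u\in\BV([0,T])$. Two solutions
to~\eqref{eq:model} that are regular on $[0,T]$ coincide on $[0,T]$.
\end{theorem}

Let $(U,y)$ and $(U',y')$ be such solutions, with $\rho,\rho'\ge2\rho_*>0$.
Primes on $m$, $q$ and the state variables refer to the second one. For $s<t$ we
have $m(s,x-V(t-s))\le m(t,x)\le m(s,x)$, so $w$ is Lipschitz in time with
values in $\mathbf L^1$. The same holds for $\rho$, by~\eqref{eq:arz}, and hence
for $v$. Thus $U$ is locally of bounded variation in $(t,x)$, and $U(t)$ is a
$\BV$ function for every $t$.

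Outside a set of zero length, each point is a point of approximate continuity or
of approximate jump of a $\BV$ function~\cite[Theorem~3.78]{AFP}. So, for a.e.\
$t$ and \emph{every} $x$, the blow-ups of $U$ at $(t,x)$ converge in $\Ll$ to a
constant, or to two states $U_l,U_r$ separated by a line. Those of $m$ converge
locally uniformly to the corresponding piecewise affine function.
By~\eqref{eq:arz} the line has a finite speed $\sigma$, and the jump is a
$1$-jump or has $v_l=v_r=\sigma$. Points~\ref{S2} and~\ref{S4} and
Lemma~\ref{le:jump} leave three cases:
\begin{enumerate}[label=(\alph*)]
\item there is no jump, and we call the constant state $U_r$;
\item the jump is a contact or a downward $1$-jump, so that
$f'_{w_r}(\rho_r)<\sigma$;
\item $x=y(t)$, $\sigma=\dot y(t)$ and $q(t)=F(t)$.
\end{enumerate}

\begin{lemma}\label{le:cmp}
Let $m(t_0,\cdot)=m'(t_0,\cdot)$. Suppose that on $[t_0,t_1]$ either $y=y'$, or
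$q,q'<F$ a.e. Then $m=m'$ on $[t_0,t_1]\times\R$.
\end{lemma}

\begin{proof}
Put $c=\rho_*^2p'(\rho_*)$ and
\[
a(\mu)=\lim_{\lambda\to\mu^+}\exp\Big(\frac Rc\,
\tv\big(\bar w;\,]-\infty,\lambda]\big)\Big),\qquad A(\mu)=\int_0^\mu a .
\]
The function $a$ is bounded, nondecreasing and right continuous. Moreover
\begin{equation}\label{eq:a}
a(\mu)\ge a(\mu')\exp\Big(\frac Rc\,|\bar w(\mu_+)-\bar w(\mu'_+)|\Big)
\qquad\text{if }\mu>\mu'.
\end{equation}
The function $D=A(m)-A(m')$ is bounded and Lipschitz on the strip. For $\eps>0$,
set
\[
M(t)=\max_{x\in\R}\big(D(t,x)-\eps\sqrt{1+x^2}\big).
\]
Fix a time $t$ at which $M$ is positive and differentiable, and at which the
description above holds for both solutions. Let $x$ be a maximum point. Then
$\mu:=m(t,x)>m'(t,x)=:\mu'$. We claim that there is a speed $\xi$, bounded in
terms of $p$, such that
\begin{equation}\label{eq:back}
\limsup_{s\to0^+}\frac{D(t,x)-D(t-s,x-\xi s)}{s}\le0 .
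\end{equation}

Suppose that $U$ is in case (a) or (b) at $(t,x)$, and take
$\xi=f'_{w_r}(\rho_r)$. The backward ray lies in the region of $U_r$. Along it,
$m=\mu+bs+o(s)$, where
\[
b=q(U_r,\xi)=\max_{\rho\in[0,R]}\big(f_{w_r}(\rho)-\xi\rho\big)
=\rho_r^2p'(\rho_r)\ge c .
\]
Since $b>0$, the blow-up of $m-\mu$ is positive near the ray, so
$w_r=\bar w(\mu_+)$. Similarly $m'=\mu'+b's+o(s)$, where $b'=q(U^\circ,\xi)$ for
a state $U^\circ$ of the blow-up of $U'$ adjacent to the ray. If $b'\le0$,
then~\eqref{eq:back} is clear. If $b'>0$, then $w^\circ=\bar w(\mu'_+)$, and
\[
b'\le b+R|w^\circ-w_r|\le b\exp\Big(\frac Rc|w^\circ-w_r|\Big).
\]
By~\eqref{eq:a}, the limit in~\eqref{eq:back} is $a(\mu')b'-a(\mu)b\le0$.

In case (c) we have $y=y'$ by assumption, and we take $\xi=\dot y(t)$. The limit
is then $a(\mu')q'(t)-a(\mu)F(t)\le0$. This proves the claim.

It follows that $\dot M\le C\eps$ a.e.\ on $\{M>0\}$. Since $M(t_0)<0$, we get
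$M\le C\eps T$. Letting $\eps\to0$ gives $m\le m'$, and we conclude by symmetry.
\end{proof}

We need a second family of entropies. For $k\in[0,V+1]$, put
$\bar\tau_k=\min\{\tau_k,1/\rho_*\}$ and $z^-=(-z)^+$, and define
\[
E_k^\pm=\big(1-\rho\bar\tau_k(w)\big)^\pm,\qquad
Q_k^\pm=vE_k^\pm-(v-k)^\pm .
\]
If $\rho\ge2\rho_*$, then $(E_k^+,Q_k^+)=(E_k,Q_k)$. The difference of the two
pairs is $(1-\rho\bar\tau_k,\,k-\rho v\bar\tau_k)$, which is conserved
by~\eqref{eq:ren}. So $(E_k^-,Q_k^-)$ also satisfies the inequalities in
points~\ref{S2} and~\ref{S4}. We have $1/\rho=\bar\tau_v(w)$, and the derivative
of $\bar\tau_k$ in $k$ is $1/(\kappa^2p'(\kappa))$ while
$\kappa=r(w-k)>\rho_*$. Beyond this range $E_k^-\ge1$. Hence $E_k^\pm$ is
Lipschitz in $k$ and, for some $\Lambda>0$,
\begin{equation}\label{eq:Lambda}
\Lambda^{-1}(v-k)^\pm\le E_k^\pm\le\Lambda(v-k)^\pm .
\end{equation}

\begin{lemma}\label{le:alt}
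Suppose that the two solutions coincide at a time $t_0<T$. Then, on some
interval $[t_0,t_1]$ with $t_1>t_0$, either $\dot y=\dot y'=u$ a.e., or
$q,q'<F$ a.e.
\end{lemma}

\begin{proof}
Choose $\eta\in\,]0,1[$ with $\eta\Lambda\le\rho_*/R$ and $\eta R<F_{\min}$. Let
$v_*=v(t_0,y(t_0)_+)$, and pick $k\ne v_*$ with
$u({t_0}_+)<k<u({t_0}_+)+\eta$. For $t>t_0$ close to $t_0$ we have
$0<k-u(t)<\eta$. At a.e.\ such time
\begin{equation}\label{eq:sign}
(Q_k^\pm-\dot yE_k^\pm)(U_+)=(v_+-\dot y)E_k^\pm(U_+)-(v_+-k)^\pm\le0 .
\end{equation}
For the lower sign, only $v_+<k$ matters. Then $v_+-\dot y\le\eta$, and we
use~\eqref{eq:Lambda}. For the upper sign, only $v_+>k$ matters. Then
$\dot y=u$, and the expression equals
\[
(k-u)E_k^+(U_+)-(v_+-k)\rho_+\bar\tau_k(w_+)\le(\eta\Lambda-\rho_*/R)(v_+-k).
\]

Take $d>0$ such that $v(t_0,\cdot)-k$ has constant sign on
$]y(t_0),y(t_0)+d[$. One of the entropies $E_k^\pm$ vanishes there. Integrate
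its inequality over the region
\[
y(t)<x<y(t_0)+d-\Lambda(t-t_0).
\]
Nothing enters from the left, by~\eqref{eq:sign}, or from the right, since
$Q_k^\pm+\Lambda E_k^\pm\ge0$. So this entropy remains zero for a short time.

If $v_*>k$, we get $v_+\ge k>u$, and so $\dot y=u$. If $v_*<k$, we get
$v_+\le k$, and so $q=\rho_+(v_+-u)^+\le\eta R<F$. The same alternative holds
for $(U',y')$, since it depends only on $v_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:un}]
Let $t_0$ be the largest time up to which $(m,y)=(m',y')$, and suppose that
$t_0<T$. By Lemmas~\ref{le:alt} and~\ref{le:cmp}, we have $U=U'$ on some
$[t_0,t_1]$. It remains to show that $y=y'$ there when $q,q'<F$. If not, we may
assume that $y(s_1)=y'(s_1)$ and $y<y'$ on $]s_1,s_2]\subset[t_0,t_1]$.

The entropy $Z_k=1+E_k^-$ has flux $k+Q_k^-=\min\{k,v\}Z_k$. Put
$G_k(t)=\int_{y(t)}^{y'(t)}Z_k(U)\,dx$. Integrate the entropy inequality between
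the two curves, and use point~\ref{S4} to replace the left trace at $y'$ by the
right one. This gives
\[
\dot G_k\le\big[(\min\{k,v\}-\dot y)Z_k\big](t,y(t)_+)
-\big[(\min\{k,v\}-\dot y')Z_k\big](t,y'(t)_+)\le C|k-u(t)|,
\]
by point~\ref{S3}. Since $Z_k\ge1$ is Lipschitz in $k$, we also have
$G_{l}\le(1+C|l-k|)G_k$.

Let $u_n\to u$ in $\mathbf L^1$ be step functions with values in $[0,V]$ and
$\tv(u_n)\le\tv(u)$. Apply the first estimate with $k=u_n$ where $u_n$ is
constant, and the second at its jumps. We find
\[
y'(s_2)-y(s_2)\le G_{u_n(s_2)}(s_2)\le
Ce^{C\tv(u)}\|u_n-u\|_{\mathbf L^1}\longrightarrow0,
\]
a contradiction.
\end{proof}

The absence of vacuum can be guaranteed by a condition on the data.

\begin{corollary}
In the case~\eqref{eq:Falpha}, let $v_0$, $u$ and $h\circ\bar w$ have bounded
variation. Suppose that some $k$ satisfies
\[
\operatorname*{ess\,sup}v_0\le k<\inf\bar w,\qquad
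r(\sup\bar w-k)\,(k-u(t))\le F(t)\quad\text{for a.e.\ }t.
\]
Then~\eqref{eq:model} has exactly one solution with $\tv(v(t))$ essentially
bounded on bounded time intervals.
\end{corollary}

\begin{proof}
Consider any solution. When $q=F$, the traces are equal or form a $1$-jump with
speed $u$. The assumption gives $k-u-F\tau_k(w_+)\le0$, so $\Pi_k=0$ by
Lemma~\ref{le:jump}. The inequality in point~\ref{S2} therefore holds for this
$k$ also across $\Gamma$. By~\eqref{eq:kr}, $|Q_k|\le CE_k$, and $E_k$ vanishes
initially. Integration over backward cones shows that it vanishes a.e. Hence
$v\le k$ and $\rho\ge r(\inf\bar w-k)>0$. Now apply Theorems~\ref{th:ex}
and~\ref{th:un}.
\end{proof}

\begin{remark}\label{rem:nonun}
Theorem~\ref{th:un} is false if vacuum is allowed. Take Riemann data with $U_l$
vacuum, $U_r$ not vacuum and $w_l<v_r\le u$, and let $U$ be the single jump with
speed $v_r$. Both $y(t)=v_rt$ and $y(t)=w_lt$ give solutions. We leave open the
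uniqueness in the presence of vacuum when $\sup u<\inf\bar w$.
\end{remark}

\begin{appendices}

\section{Technical lemmas}\label{app:tech}

We use two standard facts~\cite{Evans,Tartar}. By Murat's lemma, a sequence
bounded in $\mathbf W^{-1,\infty}$ and locally bounded as measures is precompact
in $\mathbf H^{-1}_{\mathbf{loc}}$. By the div-curl lemma, if $(a_n,b_n)$ and
$(c_n,d_n)$ are bounded plane fields with divergences precompact in
$\mathbf H^{-1}_{\mathbf{loc}}$, then their weak limits satisfy
$\overline{ad-bc}=\bar a\bar d-\bar b\bar c$.

\begin{lemma}\label{le:comp}
Let $\Omega\subset\R^2$ be open, and let $U_n:\Omega\to\mathcal D$ satisfy
$w_n\to w$ a.e.\ and $\pt\rho_n+\px(\rho_nv_n)=0$. Suppose that, for $k$ in a
countable dense subset of $[0,V]$, the distributions
$\pt E_k(U_n)+\px Q_k(U_n)$ are bounded above by a locally bounded sequence of
measures. Then a subsequence of $U_n$ converges a.e.
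\end{lemma}

\begin{proof}
Since $E_k$ and $Q_k$ are bounded, the one-sided bound makes these distributions
locally bounded measures. They are thus precompact in
$\mathbf H^{-1}_{\mathbf{loc}}$. Let $\langle\cdot\rangle$ denote the Young
measure of a subsequence of $\rho_n$. Apply the div-curl lemma to
$(\rho_n,\rho_nv_n)$ and $(E_k(U_n),Q_k(U_n))$, and use~\eqref{eq:kr} on the set
$\{w>k\}$. At a.e.\ point, with $f=f_w$,
\[
\langle\rho-\kappa\rangle\,
\big\langle\one_{\rho<\kappa}(f(\kappa)-f(\rho))\big\rangle
=\langle f(\rho)-f(\kappa)\rangle\,\langle(\kappa-\rho)^+\rangle .
\]
Here we subtracted $(\kappa,f(\kappa))$ from the first field, which makes the
determinant of the two fields vanish identically. The identity holds for a dense
set of $\kappa\in[0,r(w)]$, hence for all of them. For
$\kappa=\langle\rho\rangle$, one of the two factors on the right must vanish.
Since $f$ is strictly concave, the Young measure is a Dirac mass in either case.
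So $\rho_n$ converges in measure, and so does $v_n=w_n-p(\rho_n)$.
\end{proof}

The next proof adapts the blow-up method of~\cite{Vasseur}.

\begin{lemma}\label{le:trace}
Let $y$ be Lipschitz, and let $U$ satisfy points~\ref{S1} and~\ref{S2} of
Definition~\ref{def:sol}. For a.e.\ $t_0$ there are states $U_\pm(t_0)$ such
that, as $\eps\to0^+$,
\[
U(t_0+\eps t,y(t_0)+\eps x)\to U_\pm(t_0)\qquad\text{in }
\Ll\big(\{\pm(x-\dot y(t_0)t)\ge0\}\big).
\]
Moreover~\eqref{eq:trace} holds, and $-\frac d{dt}m(t,y(t))=q(U_\pm,\dot y)$
a.e.
\end{lemma}

\begin{proof}
We treat the right side. Since $m(t,\cdot)$ is monotone, $\bar w(m(t,y(t)+z))$
has a limit $w_+(t)$ as $z\to0^+$. So the functions
\[
g_n(t)=\sup_{0<z<1/n}|\bar w(m(t,y(t)+z))-w_+(t)|
\]
decrease to zero.

On $\Omega=\{t>0,\ x>y(t)\}$ we have $\pt E_k+\px Q_k=-d_k$, with $d_k$ a
nonnegative measure. Cut-off functions of $x-y(t)$ show that $d_k$ is locally
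finite up to $\Gamma$. A bounded field whose divergence is a finite measure has
a bounded normal trace on a Lipschitz graph~\cite{CF}. Thus there is
$b_k\in\mathbf L^\infty$ such that
\begin{equation}\label{eq:GG}
\iint_\Omega(E_k\pt\varphi+Q_k\px\varphi)\,dx\,dt+\int b_k(t)\varphi(t,y(t))\,dt
=\int_\Omega\varphi\,dd_k
\end{equation}
for all $\varphi\in\Cc(]0,+\infty[\times\R)$. As $d_k$ gives no mass to
$\Gamma$, its mass in the ball of radius $\eps$ about $(t_0,y(t_0))$ is
$o(\eps)$ for a.e.\ $t_0$~\cite[Theorem~2.56]{AFP}. Fix $t_0$ with this property
for all rational $k$. We also require that $\sigma=\dot y(t_0)$ exists and that
$t_0$ is a Lebesgue point of $w_+$, of all $g_n$, and of $b_k$ for all rational
$k$.

The blow-ups of $w$ converge to the constant $w_+(t_0)$ on $H=\{x>\sigma t\}$.
If this constant is zero, we are done. Otherwise put $f=f_{w_+(t_0)}$. By
Lemma~\ref{le:comp}, every sequence of blow-ups of $U$ has a subsequence that
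converges on $H$. Let $\rho^\infty$ be the limit density. Passing to the limit
in~\eqref{eq:GG} for rational $k<w_+(t_0)$, with $\kappa=r(w_+(t_0)-k)$, we get
\begin{multline}\label{eq:blow}
\iint_H\Big((\kappa-\rho^\infty)^+\pt\varphi
+\one_{\rho^\infty<\kappa}\big(f(\kappa)-f(\rho^\infty)\big)\px\varphi\Big)dx\,dt\\
=-\kappa\,b_k(t_0)\int\varphi(t,\sigma t)\,dt .
\end{multline}
Suppose that $\int\varphi(t,\sigma t)\,dt=0$. Then the left-hand side vanishes
for all $\kappa\in\,]0,r(w_+(t_0))[$, by continuity. Its left derivative in
$\kappa$ gives
\[
\iint_H\one_{\rho^\infty<\kappa}\big(\pt\varphi+f'(\kappa)\px\varphi\big)\,dx\,dt=0 .
\]
Let $f'(\kappa)\ne\sigma$, and let $\zeta\in\Cc(H)$ have zero mean. Integrating
along lines of speed $f'(\kappa)$, we solve
$\pt\varphi+f'(\kappa)\px\varphi=\zeta$ with $\varphi=0$ for large $x-\sigma t$.
This $\varphi$ has bounded support in $\overline H$, and
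$\int\varphi(t,\sigma t)\,dt=0$. Hence $\one_{\rho^\infty<\kappa}$ is a.e.\
constant for all $\kappa$ but one, and $\rho^\infty$ is constant.

Now~\eqref{eq:blow} reads
\[
\one_{\rho^\infty<\kappa}\big(f(\kappa)-f(\rho^\infty)-\sigma(\kappa-\rho^\infty)\big)
=\kappa\,b_k(t_0).
\]
The left-hand side vanishes for $\kappa\le\rho^\infty$, and for at most one
larger $\kappa$. So the numbers $b_k(t_0)$ determine $\rho^\infty$, and the
whole family of blow-ups converges.

To obtain~\eqref{eq:trace}, compare both $U(t,y(t)\pm z)$ and $U_\pm(t)$ with
$U_\pm(t_0)$, average over $t_0\in[t-\delta,t]$, and use dominated convergence.
Finally, the blow-ups of $m$ converge on each side to an affine function with
gradient $\rho_\pm(-v_\pm,1)$. This gives the last claim.
\end{proof}

\section{The Riemann problem at the vehicle location}\label{app:RP}

Let $U_l,U_r$ have their coordinates on the grid of Subsection~\ref{sse:wft}.

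\smallskip
\textbf{The classical solver.} If $U_l$ is vacuum and $w_l\ne w_r$, use one
$2$-front with speed $v_r$. Otherwise put $U_m=(\min\{v_r,w_l\},w_l)$. Join
$U_l$ to $U_m$ by one $1$-front if $v_l>v_m$, and by a fan of $1$-fronts through
consecutive grid values if $v_l<v_m$. If $w_l\ne w_r$, join $U_m$ to $U_r$ by a
$2$-front with speed $v_r$. The speeds increase from left to right and do not
exceed $v_r$. The velocity is monotone in $x$.

\smallskip
\textbf{The constrained solver.} Given $u$ and $F$, let $I=I(w_l,u,F)$.
\begin{enumerate}
\item Suppose that $I=\,]\hat v,\check v[\,\ne\emptyset$, $v_l<\check v$ and
$v_r>\hat v$. Join $U_l$ to $\hat U$, and $\check U$ to $U_r$, by the classical
solver. Place the undercompressive shock and the AV on the line $x=ut$.
\item Otherwise use the classical solver, and give the AV the speed
\begin{equation}\label{eq:xi}
\xi=v_r\quad\text{if }v_r\le u,\qquad\qquad
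\xi=\min\{u,w_l\}\quad\text{if }v_r>u .
\end{equation}
\end{enumerate}
This is a discrete form of the conservative solver of~\cite{VGC}, extended to
vacuum.

\begin{lemma}\label{le:RP}
A $1$-jump between $\hat U$ and a state with $v<\check v$ is slower than $u$. A
$1$-jump between $\check U$ and a state with $v>\hat v$ is faster than $u$. The
constrained solver is well defined, and it satisfies~\eqref{eq:ode}
and~\eqref{eq:con}.
\end{lemma}

\begin{proof}
The strictly concave function $\rho\mapsto f_{w_l}(\rho)-u\rho$ equals $F$ at
the densities of $\check U$ and $\hat U$, and exceeds $F$ exactly between them.
The slope of its chord between two states is the speed of the $1$-jump minus
$u$. This gives the first two claims. In case~1 the fronts are therefore
correctly ordered, since the $2$-front has speed $v_r>\hat v>u$. The ODE holds
because $\check v>u$, and the flow at the AV is $F$.

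Consider case~2. If $v_r\le u$, the state ahead of the AV is $U_r$, and the flow
is zero. Let $v_r>u$, and let $U_*$ be the state just ahead of the AV. Then
$w_*=w_l$. Either $U_*$ is followed by a $1$-front, whose speed lies in
$]\xi,v_*]$, or $v_*\ge\min\{v_r,w_l\}\ge\xi$. So $\xi\le v_*\le w_l$, and hence
$\xi=\min\{u,v_*\}$.

The flow is zero if $\xi<u$. If $\xi=u$, we must check that $v_*\notin I$. We
may assume that $I\ne\emptyset$, so that $v_l\ge\check v$ or $v_r\le\hat v$. An
upward fan then avoids $I$, and so does a vacuum state. A downward $1$-front has
at most one of its states in $I$. If it is the right state, then
$v_l\ge\check v$ and the front is faster than $u$. If it is the left state, then
$v_r\le\hat v$ and the front is slower than $u$. In both cases the AV lies on
the other side.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}\small

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara.
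\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{ADR} B. Andreianov, C. Donadello, and M. D. Rosini.
A second-order model for vehicular traffics with local point constraints on the
flow. \emph{Math. Models Methods Appl. Sci.}, 26:751--802, 2016.

\bibitem{AR} A. Aw and M. Rascle.
Resurrection of ``second order'' models of traffic flow.
\emph{SIAM J. Appl. Math.}, 60:916--938, 2000.

\bibitem{BDDR} M. Benyahia, C. Donadello, N. Dymski, and M. D. Rosini.
An existence result for a constrained two-phase transition model with metastable
phase for vehicular traffic. arXiv:1804.07526, 2018.

\bibitem{CF} G.-Q. Chen and H. Frid.
Divergence-measure fields and hyperbolic conservation laws.
\emph{Arch. Ration. Mech. Anal.}, 147:89--118, 1999.

\bibitem{CL} M. G. Crandall and P.-L. Lions.
Viscosity solutions of Hamilton--Jacobi equations.
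\emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem{Daganzo} C. F. Daganzo.
A variational formulation of kinematic waves: basic theory and complex boundary
conditions. \emph{Transp. Res. B}, 39:187--196, 2005.

\bibitem{DMG} M. L. Delle Monache and P. Goatin.
Scalar conservation laws with moving constraints arising in traffic flow
modeling: an existence result.
\emph{J. Differential Equations}, 257:4015--4029, 2014.

\bibitem{DGR} N. Dymski, P. Goatin, and M. D. Rosini.
Existence of BV solutions for a non-conservative constrained Aw--Rascle--Zhang
model for vehicular traffic. \emph{J. Math. Anal. Appl.}, 467:45--66, 2018.

\bibitem{Evans} L. C. Evans.
\emph{Weak Convergence Methods for Nonlinear Partial Differential Equations}.
American Mathematical Society, 1990.

\bibitem{GGLP} M. Garavello, P. Goatin, T. Liard, and B. Piccoli.
A multiscale model for traffic regulation via autonomous vehicles.
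\emph{J. Differential Equations}, 269:6088--6124, 2020.

\bibitem{GM} M. Garavello and F. Marcellini.
Autonomous vehicles driving traffic: the Cauchy problem.
\emph{Commun. Math. Sci.}, 2024. arXiv:2212.02884.

\bibitem{GV} M. Garavello and S. Villa.
The Cauchy problem for the Aw--Rascle--Zhang traffic model with locally
constrained flow. \emph{J. Hyperbolic Differ. Equ.}, 14:393--414, 2017.

\bibitem{LP} T. Liard and B. Piccoli.
Well-posedness for scalar conservation laws with moving flux constraints.
\emph{SIAM J. Appl. Math.}, 79:641--667, 2019.

\bibitem{Stern} R. E. Stern et al.
Dissipation of stop-and-go waves via control of autonomous vehicles: field
experiments. \emph{Transp. Res. C}, 89:205--221, 2018.

\bibitem{Sylla} A. Sylla.
Scalar approach to ARZ-type systems of conservation laws.
arXiv:2510.02536, 2025.

\bibitem{Tartar} L. Tartar.
Compensated compactness and applications to partial differential equations.
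In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV},
pages 136--212. Pitman, 1979.

\bibitem{Vasseur} A. Vasseur.
Strong traces for solutions of multidimensional scalar conservation laws.
\emph{Arch. Ration. Mech. Anal.}, 160:181--193, 2001.

\bibitem{VGC} S. Villa, P. Goatin, and C. Chalons.
Moving bottlenecks for the Aw--Rascle--Zhang traffic flow model.
\emph{Discrete Contin. Dyn. Syst. Ser. B}, 22:3921--3952, 2017.

\bibitem{Zhang} H. M. Zhang.
A non-equilibrium traffic model devoid of gas-like behavior.
\emph{Transp. Res. B}, 36:275--290, 2002.

\end{thebibliography}
\end{document}
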